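# Random Dieudonné modules by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cais, Ellenberg and Zureick-Brown found the limiting distribution of the $a$-number of a random principally quasi-polarized $p$-divisible group over $\mathbf F_q$. We give a short proof that counts no subspaces and computes no group orders. We reveal the columns of Frobenius one at a time, and each column is an independent coin toss. One further lemma shows that the same coins govern the $p$-rank and the rational $p$-torsion. This recovers all of their distribution theorems.

## 1. Introduction

### The model

Let $k=\mathbf F_q$ have characteristic $p$, where $p=2$ is allowed. Let $\mathbf Z_q$ be its ring of Witt vectors, with Frobenius $\sigma$, and let $D=\mathbf Z_q^{2g}$ carry the standard symplectic form $\omega$. A principally quasi-polarized Dieudonné module structure on $D$ is a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$ with
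$$FV=VF=p,\qquad \omega(Fx,y)=\sigma\,\omega(x,Vy). \tag{1}$$

Fix any such $F_0$. The random module of [CEZB] has $F=AF_0B$, where $A,B\in\mathrm{Sp}(D)$ are independent and Haar distributed. Let $G$ be the corresponding $p$-divisible group.

The invariants we study are read off from $W=D/pD$:

- The $a$-number is $a=\dim_k(\ker F\cap\ker V)$.
- The $p$-rank $f$ is the dimension of the largest subspace on which $F$ acts bijectively. The $p$-corank is $c=g-f$, and $G$ is *ordinary* if $c=0$.
- The rank of the rational $p$-torsion is $d=\dim_{\mathbf F_p}G[p](k)$.

Put
$$C_g=\prod_{i=1}^g(1+q^{-i})^{-1},\qquad C=\lim_{g\to\infty}C_g=\prod_{i\ge1}\frac{1-q^{-i}}{1-q^{-2i}}=\prod_{j\ge1}(1-q^{1-2j}).$$

### Results

The main theorem of [CEZB] is the following (their Proposition 1.1).

**Theorem 1.** *For every $r\ge0$,*
$$\lim_{g\to\infty}\Pr(a=r)=C\,q^{-\binom{r+1}{2}}\prod_{i=1}^r(1-q^{-i})^{-1}.$$
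*In particular, the probability that $G$ is ordinary tends to $C$.*

Section 2 contains the whole proof. Section 3 extends it to an exact statement for each $g$.

**Theorem 2.** *Let $S\subseteq\{1,\dots,g\}$ contain each $i$ independently with probability $1/(q^i+1)$. Then $(a,c)$ has the same distribution as $(|S|,\max S)$, where $\max\emptyset=0$.*

Section 4 deduces the other distribution results of [CEZB] (Propositions 3.8–3.10 and Corollary 3.11).

**Corollary 3.**

(i) *For $0\le r\le s\le g$,*
$$\Pr(a=r,\ c=s)=C_g\,q^{-\binom{r+1}2+r-s}\prod_{i=r}^{s-1}(1-q^{-i})\prod_{i=1}^{s-r}(1-q^{-i})^{-1}.$$

(ii) *For each $m\ge 0$, as $g\to\infty$,*
$$\mathbf E\prod_{i=0}^{m-1}(q^a-q^i)\to q^{\binom m2},\qquad \mathbf E\prod_{i=0}^{m-1}(p^d-p^i)\to1.$$
*The two products count the embeddings $\alpha_p^m\to G[p]$ and the surjections $G[p]\to(\mathbf Z/p)^m$.*

(iii) *For each $t\ge0$,*
$$\lim_{g\to\infty}\Pr(d=t)=p^{-t^2}\prod_{i=1}^t(1-p^{-i})^{-1}\prod_{i>t}(1-p^{-i}).$$

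### Earlier proofs

Theorem 1 amounts to finding the distribution of the dimension of the intersection of a fixed Lagrangian with a random one. We compare three earlier arguments.

1. The proof in [CEZB] applies Witt's theorem to pairs of Lagrangians, computes the stabilizer of a pair, and divides orders of symplectic and general linear groups.

2. The classical count chooses the intersection $J$, which gives a Gaussian binomial coefficient. It then passes to $J^\perp/J$, parametrizes the transverse Lagrangians there by symmetric matrices, and divides by the total number of Lagrangians. See [BCN, §9.4] for the count, and Dunfield and Thurston [DT, §8] for this argument.

3. Poonen and Rains [PR, Proposition 2.6] show, in the orthogonal analogue, that the dimension is a sum of independent Bernoulli variables. They induct on the dimension, using a projection from the maximal isotropic subspaces of the whole space to those of $v^\perp/\langle v\rangle$. They enumerate the fibres of this projection by a bijection involving hyperplanes, and finish with the $q$-binomial theorem.

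The last two are the simplest arguments I know in the literature.

The earlier proof of Corollary 3 needs much more. For the limit of (i), [CEZB] uses Holland's enumeration of semilinear maps by rank and stable rank [H], a separate paper that extends Crabb's method [Cr]. For (ii) and (iii) it uses the fixed-space distributions of random elements of $\mathrm{Sp}_{2g}$ and $\mathrm{GL}_n$, due to Rudvalis and Shinoda (see [FS]), together with an equivalence of groupoids. Related mass formulas for general reductive groups follow from the classification of $G$-zips [LZ].

### What is new

The contribution is the proof; the limiting formulas are those of [CEZB]. The idea of a Bernoulli decomposition comes from [PR], as does the use of the subspace called $M$ below [PR, Remark 2.4]. Revealing a random matrix column by column, Burnside-type averaging and inversion of moments are standard techniques.

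There are two simplifications.

- We reveal a basis of the *random* Lagrangian, instead of projecting along vectors of the fixed one. Each coin then asks whether a uniform vector lies in a subspace of known dimension. The quotient spaces, the induction, the fibre count and all enumeration of subspaces disappear.
- We compute the expected number of $F$-fixed tuples in two ways (Lemma 4). This replaces Holland's enumeration and the groupoid argument. The Rudvalis–Shinoda theorems are no longer needed either.

No lemma of [CEZB] is used. Besides the Dieudonné dictionary and elementary linear algebra, we need two standard facts: every basis of a Lagrangian extends to a symplectic basis, and $\mathrm{Sp}(D)\to\mathrm{Sp}(W)$ is onto.

## 2. Proof of Theorem 1

**Unwinding the definition.** Since $B(AF_0B)B^{-1}=(BA)F_0$ and $BA$ is Haar distributed, we may take $F=AF_0$. From now on all maps act on $W$, so $A$ is uniform in $\mathrm{Sp}(W)$.

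The relations (1) on $D$ show that $K=\ker F=\operatorname{im}V$ and $I=\operatorname{im}F=\ker V$, and that both are isotropic. Their dimensions add up to $2g$, so both are Lagrangian. We have $a=\dim(K\cap I)$. The group $G$ is ordinary exactly when $F$ is injective on $I$, that is, when $a=0$.

The space $K=\ker F_0$ is not random. Fix a basis $x_1,\dots,x_g$ of a complement to $K$, and put
$$v_i=Fx_i=A(F_0x_i).$$
The group $\mathrm{Sp}(W)$ is transitive on ordered bases of Lagrangians, so $(v_1,\dots,v_g)$ is uniform among them. Equivalently, each $v_{j+1}$ is chosen uniformly from $U^\perp\setminus U$, where $U=\langle v_1,\dots,v_j\rangle$. The two descriptions agree because the number of choices at each step does not depend on the earlier choices.

**The coins.** Call the choice of $v_{j+1}$ *heads* if $v_{j+1}\in K+U$, and *tails* otherwise. The number of tails is the rank of $v_1,\dots,v_g$ modulo $K$. Hence $a$ is the number of heads.

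Let $M=(K+U)\cap U^\perp$. Since $K^\perp=K$ and $U\subseteq U^\perp$,
$$M^\perp=(K\cap U^\perp)+U=M,$$
so $\dim M=g$. Given $v_1,\dots,v_j$, the probability of heads is therefore
$$\frac{|M\setminus U|}{|U^\perp\setminus U|}=\frac{q^g-q^j}{q^{2g-j}-q^j}=\frac1{q^{g-j}+1}. \tag{2}$$
This does not depend on $v_1,\dots,v_j$. So the tosses are independent, and
$$\mathbf E\,z^a=\prod_{i=1}^g\frac{q^i+z}{q^i+1}=C_g\prod_{i=1}^g(1+q^{-i}z).$$

**The limit.** These polynomials converge locally uniformly on $\mathbf C$, and hence coefficientwise, to $C\,\Phi(z)$, where $\Phi(z)=\prod_{i\ge1}(1+q^{-i}z)$. Comparing coefficients in $\Phi(qz)=(1+z)\Phi(z)$ gives Euler's expansion
$$\prod_{i\ge1}(1+q^{-i}z)=\sum_{r\ge0}\frac{z^r}{(q-1)(q^2-1)\cdots(q^r-1)}. \tag{3}$$
Thus $\Pr(a=r)\to C\big/\prod_{i=1}^r(q^i-1)$, which is Theorem 1. ∎

## 3. Proof of Theorem 2

An *$m$-frame* is an ordered $m$-tuple of vectors that are linearly independent over $k$. Let $N_m$ be the number of $m$-frames $y$ in $W$ with $Fy=y$, meaning that each vector is fixed. Such frames lie in $I$, so $N_m=0$ for $m>g$.

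**Lemma 4.** *For $0\le m\le g$,*
$$\Pr(f\ge m\mid I)=\mathbf E(N_m\mid I)=\Pr(\text{the first $m$ tosses are tails}\mid I).$$

*Proof.* Condition on $I$ throughout. Then $(v_1,\dots,v_g)$ is a uniform basis of $I$. So the distribution of $F\colon W\to I$ is invariant under $F\mapsto TF$ for every $T\in\mathrm{GL}(I)$.

*Second equality.* Let $y$ be an $m$-frame in $I$. If $y$ is dependent modulo $K$, then $Fy$ is not a frame, so $Fy\ne y$. Otherwise $Fy$ is a frame, and by invariance it is a uniform $m$-frame in $I$.

Summing $\Pr(Fy=y)$ over $y$, we find that the expectation of $N_m$ is the proportion of $m$-frames in $I$ that are independent modulo $K$. Since $(v_1,\dots,v_m)$ is a uniform $m$-frame in $I$, this is the probability that the first $m$ tosses are tails.

*First equality.* By Fitting's lemma there is a unique decomposition $I=X\oplus Y$ into $F$-stable subspaces with $F$ nilpotent on $X$ and bijective on $Y$. Namely, $X$ and $Y$ are the kernel and image of $(F|_I)^g$. We have $\dim Y=f$, and every fixed vector lies in $Y$.

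Condition also on $X$ and $Y$. Let $T\in\mathrm{GL}(Y)$, extended by the identity on $X$. Replacing $F$ by $TF$ changes neither $X$ nor $Y$, so it preserves the conditional distribution. Hence $F$ sends each $m$-frame in $Y$ to a uniform $m$-frame in $Y$.

Summing $\Pr(Fy=y)$ again, the conditional expectation of $N_m$ is $1$ if $Y$ contains an $m$-frame and $0$ otherwise. This is the indicator of $f\ge m$. Now average over $X$ and $Y$. ∎

Give the toss for $v_{j+1}$ the label $g-j$, and let $S$ be the set of labels of the heads. By (2), $S$ has the distribution described in Theorem 2. The first $m$ tosses are tails exactly when $\max S\le g-m$.

The number $a=|S|$ is determined by $I$. So we may average Lemma 4 over those $I$ with $a=r$, obtaining
$$\Pr(a=r,\ c\le g-m)=\Pr(|S|=r,\ \max S\le g-m)\qquad(0\le m\le g).$$
This proves Theorem 2. ∎

## 4. Proof of Corollary 3

We use the finite form of (3). For $Q>1$ and an integer $n\ge0$,
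$$\prod_{i=1}^n(1+Q^{-i}z)=\sum_{j\ge0}z^j\prod_{i=1}^j\frac{1-Q^{i-1-n}}{Q^i-1}. \tag{4}$$
To prove it, call the left side $P(z)$ and compare coefficients in $(1+Q^{-n}z)P(Qz)=(1+z)P(z)$.

**(i)** The probability that $S$ equals a given set $S_0$ is $C_g\prod_{i\in S_0}q^{-i}$. For $r=0$, both sides of (i) equal $C_g$ if $s=0$ and vanish otherwise.

For $r\ge1$, a set of size $r$ and maximum $s$ consists of $s$ and $r-1$ elements of $\{1,\dots,s-1\}$. By Theorem 2, and (4) with $Q=q$ and $n=s-1$,
$$\Pr(a=r,\ c=s)=C_g\,q^{-s}\prod_{i=1}^{r-1}\frac{1-q^{i-s}}{q^i-1}=C_g\,q^{-s-\binom r2}\frac{\eta_{s-1}}{\eta_{r-1}\,\eta_{s-r}},$$
where $\eta_n=\prod_{i=1}^n(1-q^{-i})$. This is the stated formula.

**(ii)** Let $g\ge m$. The first product counts the $m$-frames in $K\cap I$. Its expectation is the number of $m$-frames in $I$ times the probability that $v_1,\dots,v_m\in K$. That event says that the first $m$ tosses are heads. By (2), the expectation is
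$$\prod_{j=0}^{m-1}\frac{q^g-q^j}{q^{g-j}+1}\longrightarrow\prod_{j=0}^{m-1}q^j=q^{\binom m2}.$$

For the second product, recall that $d=\dim_{\mathbf F_p}\ker(F-1)$. Indeed, contravariant Dieudonné theory identifies $G[p](k)=\mathrm{Hom}(\mathbf Z/p,G[p])$ with the group of $k$-linear maps $\lambda\colon W\to k$ satisfying $\lambda F=\sigma\lambda$. Composition with $\mathrm{Tr}_{k/\mathbf F_p}$ identifies this group with the $\mathbf F_p$-dual of $\operatorname{coker}(F-1)$, which has the same dimension as $\ker(F-1)$.

Fixed vectors that are independent over $\mathbf F_p$ are independent over $k$. To see this, take a shortest $k$-linear relation, scale one coefficient to $1$, apply $F$ and subtract. Minimality forces every coefficient to lie in $\mathbf F_p$. Therefore
$$N_m=\prod_{i=0}^{m-1}(p^d-p^i).$$
By Lemma 4 and (2),
$$\mathbf E\,N_m=\prod_{i=g-m+1}^{g}(1+q^{-i})^{-1}\longrightarrow1. \tag{5}$$

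The interpretations in (ii) are the usual dictionary. The Dieudonné module of $\alpha_p$ is $k$ with $F=V=0$, and that of $\mathbf Z/p$ is $k$ with $F=\sigma$ and $V=0$.

**(iii)** Suppose $d\ge t$. Apply (4) with $Q=p$, $n=d-t$ and $z=-p^{d-t}$. The left side is $1$ if $d=t$ and $0$ otherwise. Multiplying by $N_t$ gives
$$\mathbf 1_{d=t}\prod_{i=0}^{t-1}(p^t-p^i)=\sum_{j\ge0}\frac{(-p^{-t})^j\,N_{t+j}}{(p-1)(p^2-1)\cdots(p^j-1)}.$$
This also holds for $d<t$, when both sides vanish.

Take expectations. We have $0\le\mathbf E N_m\le1$ for all $m$ and $g$, and $\mathbf E N_m\to1$ by (5). By dominated convergence, and (3) with $p$ in place of $q$, the right side tends to $\prod_{i\ge1}(1-p^{-t-i})$. Dividing by
$$\prod_{i=0}^{t-1}(p^t-p^i)=p^{t^2}\prod_{i=1}^t(1-p^{-i})$$
gives (iii). ∎

## Appendix. Plane curves in characteristic 2

The paper [CEZB] also proves a theorem that is independent of the random model (its Theorem 4.2). We include a short proof for completeness. The torsion class is the one found in [CEZB] and generalized in [CST]. We detect it by the classical device of a logarithmic differential.

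**Theorem 5.** *Let $k$ be a finite field of characteristic $2$, and let $\mathcal X/k$ be a smooth plane curve of odd degree $n$. Suppose its defining form contains a monomial with at least two odd exponents. Then $|\mathrm{Jac}(\mathcal X)(k)|$ is even. The proportion of smooth plane curves of odd degree $n$ for which this order is even tends to $1$ as $n\to\infty$.*

*Proof.* As $n$ is odd, all three exponents of that monomial are odd. Let $h(x,y)=\sum c_{ij}x^iy^j$ be the affine equation. In characteristic $2$,
$$h_{yy}=0,\qquad h_{xy}=\sum_{i,j\text{ odd}}c_{ij}x^{i-1}y^{j-1}.$$
So $h_{xy}$ is a nonzero polynomial of degree at most $n-3$. Since $h$ is irreducible of degree $n$, both $h_{xy}$ and $u=h_y$ are nonzero functions on $\mathcal X$. As $h_y\ne0$, the function $x$ is separating, so $dx\ne0$. Therefore
$$\frac{du}{u}=h_{xy}\,\frac{dx}{h_y}\ne0.$$

This differential is regular, because on a smooth plane curve $b\,dx/h_y$ is regular for every polynomial $b$ of degree at most $n-3$. But $du/u$ has a pole wherever $u$ has odd order. Hence $\operatorname{div}u=2E$ for a $k$-rational divisor $E$. If $E$ were principal, then $u$ would be a constant times a square, and $du$ would vanish. So the class of $E$ has order $2$.

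For the last assertion, the number of monomials with all exponents odd tends to infinity with $n$. So the proportion of forms containing none of them tends to $0$. By Poonen's Bertini theorem [P, Theorem 1.1], the proportion of forms defining a smooth curve tends to $\zeta_{\mathbf P^2_k}(3)^{-1}>0$. The assertion follows. ∎
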